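\documentclass[centertags]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\sS}{\mathrm{sSet}_*}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sing}{Sing}
\numberwithin{equation}{section}

\begin{document}

\title{Lifting localizations by means of a comonad}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55P60; Secondary 18C15, 55P48}
\keywords{Localization, cellularization, comonad, operad, simplicial resolution}

\begin{abstract}
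We give a short proof of the theorem of Casacuberta, Ravent\'os and Tonks that
localizations and cellularizations of spaces lift functorially to algebras over
any reduced simplicial operad. Both lifts come from one explicit resolution,
whose homotopy type is read off from an extra degeneracy; a localization is
treated as a colocalization on the category of maps. The proof needs no model
structure on algebras. We also settle how the statement must be read for
disconnected spaces, and simplify the comparison of $L_f$ with $L_{Tf}$ and of
$C_A$ with $C_{TA}$ on algebras up to homotopy.
\end{abstract}

\maketitle

\section{Introduction}

Localizations and cellularizations of spaces tend to respect algebraic
structure. This has been established for loop spaces \cite{DF}, for algebras
over theories \cite{Badzioch}, and for algebras over operads or monads under
various hypotheses \cite{BW,CGMV,GRSO,WY}. Casacuberta, Ravent\'os and Tonks
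obtained a functorial statement with no cofibrancy assumption on the operad
\cite[Theorem~9.6]{CRT}: if $T$ is the reduced monad of a simplicial operad,
then \emph{localization with respect to any map $f$ and cellularization with
respect to any connected space $A$ lift to the homotopy category of
$T$-algebras}.

Their proof constructs a Bousfield localization of the category of algebras and
then examines its underlying spaces. It uses a transferred model structure,
Dugger's presentation theorem in place of left properness, an analysis of
homotopy colimits of algebras, an induction over horn attachments, and a
filtration of $T$ whose layers are decomposed over orbit categories of symmetric
groups. We dispense with all of these by writing the lifts down. The argument
consists of Lemmas~\ref{resolution} and~\ref{free} and the proof of
Theorem~\ref{main}.

\subsection{A formula for the lift}

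Write $T=UF$, where $F$ is the free algebra functor and $U$ the forgetful
functor. If cellularization is modelled by a strict comonad $C$ on spaces, then
$FCU$ is a comonad on algebras. Apart from fibrant replacements, the lift is
\begin{equation}\label{formula}
X\longmapsto \diag\big([n]\mapsto (FCU)^{n+1}X\big).
\end{equation}
Indeed, $T$ preserves cellular spaces, so applying $C$ to the underlying spaces
of this resolution does not change their homotopy types. Once $C$ has been
applied, an extra degeneracy contracts the resolution onto $CUX$.

\subsection{Localizations as colocalizations of maps}

Factor each map as an $f$-equivalence followed by an $f$-local fibration.
Passage to the first factor can be made into a comonad $C$ on the category of
maps, and it sends $Y\to *$ to $Y\to L_fY$. Thus the same formula
\eqref{formula}, evaluated at $X\to *$, lifts $f$-localization.

\subsection{Relation with earlier work}

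Our comonads are supplied by Garner's form of the small object argument
\cite{Garner}; the view of a left factor as a comonad is that of
Grandis--Tholen \cite{GT}. The closest precedent for \eqref{formula} is the
derived bar construction of Blumberg--Riehl \cite[\S\,4]{BR}, who also point to
work of Radulescu-Banu and Arone--Ching. The resolution and its extra degeneracy
appear there with $C$ a cofibrant replacement. What we add is that, when $C$ is
a cellularization or a local factorization, this resolution solves the lifting
problem.

The untwisted resolution $(FU)^{n+1}X$ is used in \cite{CRT,GRSO}, but as a tool
for studying a localization of algebras that is already known to exist. Another
route to preservation results is Badzioch's rigidification theorem
\cite{Badzioch}, whose proof sets up a Quillen equivalence between strict
algebras and a localized category of diagrams. Here nothing has to be
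rigidified, since \eqref{formula} is a strict algebra from the outset.

\subsection{Basepoints}

In \cite[\S\,9]{CRT}, based and unbased function complexes are used
interchangeably, and $f$-equivalences are taken to be stable under products. For
disconnected spaces this amounts to choosing the unbased convention, under which
we prove the theorem for all operads, all maps and all algebras. Under the based
convention the assertion about localizations holds for connected algebras but
can fail otherwise (Example~\ref{counter}). We prove it for exactly those $T$
and $f$ for which it is true (Theorem~\ref{main} and Proposition~\ref{formal}).

The equivalences $L_fX\simeq L_{Tf}X$ and $C_AX\simeq C_{TA}X$ for algebras up
to homotopy are treated in Section~\ref{uptohomotopy}. The first one also
requires a connectivity hypothesis.

\section{Localizations, cellularizations and operads}

We fix notation and collect the standard facts that will be used. A \emph{space}
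is a pointed simplicial set. We write $\map_*$ and $\map$ for based and unbased
function complexes, with targets replaced by Kan complexes where necessary, and
$X_+$ for $X$ with a new disjoint basepoint. The diagonal $\diag$ of a
simplicial space is its pointed homotopy colimit. It takes degreewise weak
equivalences to weak equivalences, and an augmentation $Y_*\to Y$ with an extra
degeneracy induces a weak equivalence $\diag Y_*\to Y$.

For a map of spaces $f$, a space $Z$ is \emph{$f$-local} if $\map_*(f,Z)$ is a
weak equivalence, and $g$ is an \emph{$f$-equivalence} if $\map_*(g,Z)$ is a
weak equivalence for all such~$Z$. An \emph{$f$-localization} $l\colon X\to L_fX$
is an $f$-equivalence with $f$-local target. By
\cite[Theorem~4.1.1]{Hirschhorn}, there is a cofibrantly generated
\emph{$f$-local model structure} on $\sS$ with the usual cofibrations and trivial
fibrations, with the $f$-equivalences as weak equivalences, and with the
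$f$-local Kan complexes as fibrant objects.

For a space $A$, a map $g$ is an \emph{$A$-equivalence} if $\map_*(A,g)$ is a
weak equivalence, and $B$ is \emph{$A$-cellular} if $\map_*(B,g)$ is a weak
equivalence for all such~$g$. An \emph{$A$-cellularization} $c\colon C_AX\to X$
is an $A$-equivalence with $A$-cellular source; it is a weak equivalence if $X$
is $A$-cellular. By their definitions, both $f$-equivalences and $A$-cellular
spaces are closed under weak equivalences, retracts, pointed homotopy colimits,
and smash products with any space.

Since $\map_*(f_+,Z)=\map(f,Z)$, localization at $f$ in the unbased sense
is~$L_{f_+}$. The two conventions compare in the following well-known way, where
$X_0$ denotes the basepoint component of~$X$.

\begin{lemma}\label{basepoints}
Let $f$ be a map of spaces.
\begin{itemize}
\item[{\rm (i)}] A map $g$ is an $f_+$-equivalence if and only if $\map(g,Z)$ is
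a weak equivalence for all $f_+$-local~$Z$. Every $f_+$-local space is
$f$-local, and the converse holds for connected spaces.
\item[{\rm (ii)}] If $X$ is connected, then so is $L_{f_+}X$, and
$X\to L_{f_+}X$ is an $f$-localization.
\item[{\rm (iii)}] If $f$ is a map of connected spaces, then
$L_fX\simeq L_fX_0\sqcup(X\smallsetminus X_0)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) holds because $\map(g,Z)$ is a map of fibrations over $Z$ with fibres
$\map_*(g,(Z,z))$, and being $f_+$-local does not depend on the basepoint. For
the rest, note that $Z_0$ is a retract of $Z$, hence local if $Z$ is, and that
$\map_*(B,Z)=\map_*(B,Z_0)$ for connected~$B$. This gives (iii), as
$X=X_0\vee(X\smallsetminus X_0)_+$. In (ii), the retraction of $L_{f_+}X$ onto
its basepoint component fixes $l$, so it is homotopic to the identity. Thus
$L_{f_+}X$ is connected, and $\map_*(l,Z)=\map_*(l,Z_0)$ is a weak equivalence
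for every $f$-local $Z$ by~(i).
\end{proof}

Throughout, $P$ is a simplicial operad with $P(0)=*$, and $P$-algebras are based
at their constant. The free and forgetful functors
$F:\sS\rightleftarrows\sS^T:U$ define the \emph{reduced monad} $T=UF$. Explicitly,
$TX$ is obtained from $\coprod_n P(n)\times_{\Sigma_n}X^n$ by identifying the
insertion of a basepoint with the insertion of the constant; for a non-symmetric
operad one omits~$\Sigma_n$. Hence $T(*)=*$, the functor $T$ preserves filtered
colimits, and it is computed degreewise:
\begin{equation}\label{degreewise}
TX=\diag\big([j]\mapsto T(X[j])\big),
\end{equation}
where $X[j]$ is the discrete space of $j$-simplices of~$X$. As $\diag$ preserves
products, the diagonal of a simplicial algebra is an algebra.

Let $\Ho(\sS^T)$ be obtained by inverting the maps of algebras that are weak
equivalences of spaces. Following \cite[Definition~7.2]{CRT}, a localization
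$(L,l)$ \emph{lifts} if there are an endofunctor $L^T$ of $\Ho(\sS^T)$, a natural
map $l^T\colon\mathrm{Id}\to L^T$ and a natural isomorphism $h\colon LU\to UL^T$
with $h\circ lU=Ul^T$. For a cellularization $(C,c)$ one asks for
$c^T\colon C^T\to\mathrm{Id}$ and a natural isomorphism $h\colon CU\to UC^T$ with
$Uc^T\circ h=cU$.

We use the small object argument in the following form.

\begin{theorem}[{Garner \cite[Theorem~4.4]{Garner}; see also \cite[\S\,3]{BR}}]
\label{garner}
For each set $J$ of maps of spaces there is a functorial factorization
$g=\rho(g)\circ\lambda(g)$ such that $\lambda(g)$ is a retract of a relative
$J$-cell complex, $\rho(g)$ has the right lifting property with respect to~$J$,
and $\lambda$ is a comonad on the category of maps, with counit
$(\id,\rho(g))\colon\lambda(g)\to g$.
\end{theorem}

\begin{remark}
We only need sets $J$ of injections, for which Garner's construction is easy to
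describe. One runs Quillen's argument, attaching a cell for each lifting problem
only at the first stage at which it occurs. Then $\rho(g)$ is universal among
maps under $g$ equipped with a chosen solution to each lifting problem
against~$J$. Such maps can be composed, by solving in two steps. The universal
property applied to $\rho(g)\circ\rho(\lambda(g))$ gives the comultiplication,
and its uniqueness clause gives the comonad identities.
\end{remark}

\section{Resolutions twisted by a comonad}

Let $\M$ be the category of spaces or the category of maps of spaces, with weak
equivalences and diagonals taken componentwise in the second case. In this
section $F:\M\rightleftarrows\D:U$ is an arbitrary adjunction, with unit $\eta$
and counit~$\varepsilon$, and $(C,c,\delta)$ is a comonad on~$\M$.

Write $C=VK$, where $V$ is the forgetful functor from $C$-coalgebras and $K$ is
its right adjoint. Then $FV$ is left adjoint to $KU$, so $G=FCU$ is a comonad
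on~$\D$, with counit $\varepsilon\circ FcU$. Let $G_*X\to X$ be its standard
resolution, with $G_nX=G^{n+1}X$.

\begin{lemma}\label{resolution}
Suppose that the component of $c$ at $UFCY$ is a weak equivalence for every $Y$
in~$\M$. Then, for every $X$ in~$\D$, the natural map
\[
h\colon CUX\xrightarrow{\ \eta\ }UFCUX=UG_0X\longrightarrow\diag UG_*X
\]
is a weak equivalence, and its composite with the augmentation to $UX$ is~$c_{UX}$.
\end{lemma}

\begin{proof}
As for any adjunction, the unit of $FV\dashv KU$ provides an extra degeneracy
for $KUG_*X\to KUX$. Applying $V$ gives one for $CUG_*X\to CUX$, which begins
with $C\eta\circ\delta\colon CUX\to CUG_0X$. This map therefore induces the first
of two weak equivalences
\[
CUX\xrightarrow{\ \simeq\ }\diag CUG_*X\xrightarrow{\ \simeq\ }\diag UG_*X .
\]
The second is induced by $c$, and it is a weak equivalence because each $UG_nX$
has the form $UFCY$. Their composite is $h$, since
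$c\circ C\eta\circ\delta=\eta\circ c\circ\delta=\eta$. Finally,
$U\varepsilon\circ UFc\circ\eta=U\varepsilon\circ\eta\circ c=c$.
\end{proof}

\section{Free algebras}

To verify the hypothesis of Lemma~\ref{resolution}, we resolve $TX$ by Cartesian
powers of~$X$. The device is the bar construction familiar from the theory of
$\Gamma$-spaces (cf.\ \cite{BF,Segal}), and it is indifferent to whether the
symmetric groups act freely on~$P$. The two facts about products in the proof
are classical; see \cite[Chapters 1 and~2]{DF}, where the skeletal argument can
be found.

\begin{lemma}\label{free}
The reduced monad $T$ preserves $f_+$-equivalences for every map~$f$, and it
preserves $A$-cellular spaces for every connected space~$A$.
\end{lemma}

\begin{proof}
Both classes are closed under finite products. If $Z$ is $f_+$-local then so is
$\map(Y,Z)$ for every $Y$. By Lemma~\ref{basepoints}(i), $g\times Y$ is thus an
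$f_+$-equivalence whenever $g$ is, and a product of two maps is a composite of
two such maps. Next let $X$ and $Y$ be $A$-cellular. The inclusion $Y_0\to Y$ is
an $A$-equivalence, so $Y$ is connected and may be assumed to have a single
vertex. Along the skeleta of $Y$, the product $X\times Y$ is built from $X\vee Y$
by pushouts of the pointed inclusions
\[
X\times\partial\Delta[n]\,\cup\,{*}\times\Delta[n]\longrightarrow X\times\Delta[n],
\qquad n\ge1 .
\]
The source is weakly equivalent to $X\wedge\partial\Delta[n]_+$ and the target
to~$X$. Hence $X\times Y$ is $A$-cellular.

Let $\Gamma(m,n)$ be the pointed set of pointed maps $\mathbf m\to\mathbf n$,
where $\mathbf n=\{*,1,\dots,n\}$. View $X^n$ as $\map_*(\mathbf n,X)$, with no
fibrant replacement. Since $T(*)=*$, we can form the two-sided bar construction
\[
N_kX=\bigvee_{n_0,\dots,n_k}T(\mathbf n_0)\wedge\Gamma(n_0,n_1)\wedge\cdots\wedge
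\Gamma(n_{k-1},n_k)\wedge X^{n_k}.
\]
By \eqref{degreewise}, it has an augmentation to $TX$, sending a pair of
$j$-simplices $w$ of $T(\mathbf n)$ and $x\colon\mathbf n\to X[j]$ of $X^n$ to
$(Tx)(w)$. We claim that $\diag N_*X\to TX$ is a weak equivalence. For
$X=\mathbf m$ we have $X^n=\Gamma(n,m)$, and appending $\id_{\mathbf m}$ is an
extra degeneracy. The claim follows for discrete $X$ by filtered colimits, and
then for all $X$ by taking diagonals, since both sides are computed degreewise.

Each $N_kX$ is a wedge of terms $W\wedge X^n$ with $W$ independent of~$X$. Hence
$N_k$ preserves both classes, and so do $\diag N_*$ and~$T$.
\end{proof}

\section{Lifting (co)localizations to algebras}

\begin{theorem}\label{main}
Let $T$ be the reduced monad of a simplicial operad.
\begin{itemize}
\item[{\rm (a)}] If $T$ preserves $f$-equivalences, then $L_f$ lifts to
$\Ho(\sS^T)$. In particular, the unbased localization $L_{f_+}$ lifts for every
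map~$f$, and on connected algebras its lift is also a lift of~$L_f$.
\item[{\rm (b)}] The cellularization $C_A$ lifts to $\Ho(\sS^T)$ for every
connected space~$A$.
\end{itemize}
\end{theorem}

\begin{proof}
For (a), apply Theorem~\ref{garner} to a set of generating trivial cofibrations
of the $f$-local model structure. For any map $g$, the map $\lambda(g)$ is an
$f$-equivalence, and hence so is $g'=T\lambda(g)$. By two out of three,
$\rho(g')$ is a trivial fibration, so the counit $(\id,\rho(g'))$ is a weak
equivalence. Thus Lemma~\ref{resolution} applies to $C=\lambda$ and to the
adjunction induced by $F$ and $U$ between maps of spaces and maps of algebras.

Given an algebra $X$, we evaluate at $X\to *$. The map $\lambda(UX\to *)$ is an
$f$-localization $l\colon UX\to L_fUX$. The diagonal of $G_*(X\to *)$ is a map of
algebras, which we call $j\colon BX\to L^TX$, and its augmentation is given on
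sources by a map of algebras $e\colon BX\to X$. The lemma yields a natural
commutative square
\[
\xymatrix{
UX\ar[r]^-{l}\ar[d]_{h_0}^{\simeq} & L_fUX\ar[d]^{h_1}_{\simeq}\\
UBX\ar[r]^-{Uj} & UL^TX}
\]
with $Ue\circ h_0=\id$. Hence $e$ is a weak equivalence, and $B$ and $L^T$
preserve weak equivalences. On homotopy categories, $l^T=j\circ e^{-1}$ satisfies
$Ul^T=h_1\circ l$, so $L_f$ lifts. The other assertions in (a) follow from
Lemma~\ref{free} and Lemma~\ref{basepoints}(ii).

For (b), let $J$ consist of the horn inclusions $\Lambda^k[n]_+\to\Delta[n]_+$
and the maps $A\wedge\partial\Delta[n]_+\to A\wedge\Delta[n]_+$ for $n\ge0$.
Restricting $\lambda$ to the maps $*\to Y$ gives a comonad $C$ on spaces. Each
$CY$ is a retract of a $J$-cell complex and is therefore $A$-cellular. If $Y$ is
a Kan complex, then so is $CY$, and $\map_*(A,c_Y)$ is a trivial fibration; thus
$c_Y$ is an $A$-cellularization.

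To ensure that $C$ is applied only to Kan complexes, let $\D$ be the category of
algebras over $|P|$ in compactly generated spaces. Realization and $\Sing$
preserve finite products, so they induce an adjunction between $\sS^T$ and~$\D$,
whose unit $r\colon X\to\Sing|X|$ is a weak equivalence. Consider the composite
\[
|F(-)|:\sS\rightleftarrows\D:U\Sing .
\]
Its monad sends $CY$ to $\Sing|TCY|$, which is an $A$-cellular Kan complex by
Lemma~\ref{free}. Hence Lemma~\ref{resolution} applies. For an algebra $X$, put
$C^TX=\diag\Sing G_*|X|$, an algebra with augmentation $e\colon C^TX\to\Sing|X|$.
We obtain a natural weak equivalence
\[
h\colon CU\Sing|X|\longrightarrow UC^TX
\]
with $Ue\circ h=c$. Its source is a model for $C_AUX$, with counit
$(Ur)^{-1}\circ c$. So $C^T$ preserves weak equivalences, and together with
$c^T=r^{-1}\circ e$ it is a lift of~$C_A$.
\end{proof}

This completes the proof of the lifting theorem. We add that the lifts agree
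with those of \cite{CRT}, and that the hypothesis in (a) is necessary. Both facts
are formal: the next statement contains the criteria
\cite[Theorems 7.4 and~7.8]{CRT}, and its proof condenses the one given there.
It applies to our $T$, since algebras over any simplicial operad have a
transferred model structure \cite[Theorem~2.1]{BM}.

\begin{proposition}\label{formal}
Let $T=UF$ be a monad on a model category, and suppose that its algebras have a
model structure in which $U$ creates weak equivalences and fibrations. Let all
functors be derived, and assume that $L_f$ or $C_A$, respectively, exists.
\begin{itemize}
\item[{\rm (a)}] Any lift of $L_f$ is a localization onto the $Ff$-local
algebras. If one exists, then $U$ sends its equivalences to $f$-equivalences and
$T$ preserves $f$-equivalences. Conversely, if $L_{Ff}$ exists and $U$ sends
$Ff$-equivalences to $f$-equivalences, then $L_{Ff}$ is a lift.
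\item[{\rm (b)}] Any lift of $C_A$ is a colocalization whose equivalences are the
$FA$-equivalences. If one exists, then $U$ sends its colocal objects to
$A$-cellular objects and $T$ preserves $A$-cellular objects. Conversely, if
$C_{FA}$ exists and $U$ sends $FA$-cellular objects to $A$-cellular objects, then
$C_{FA}$ is a lift.
\end{itemize}
\end{proposition}

\begin{proof}
By adjunction, $X$ is $Ff$-local if and only if $UX$ is $f$-local, and $g$ is an
$FA$-equivalence if and only if $Ug$ is an $A$-equivalence. Let $L^T$ be a lift.
As $U$ reflects isomorphisms, $l^T_X$ is invertible exactly when $UX$ is
$f$-local, and $L^Tg$ is invertible exactly when $Ug$ is an $f$-equivalence.
Hence $l^TL^T$ and $L^Tl^T$ are invertible, so $L^T$ is a localization with these
local objects and equivalences. Since $U$ preserves local objects, its left
adjoint preserves equivalences, and so does $T=UF$. For the converse,
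$UX\to UL_{Ff}X$ is an $f$-equivalence with $f$-local target, so the natural map
$L_fUX\to UL_{Ff}X$ that it induces is invertible.

Part (b) is proved by reversing the arrows, except for the step concerning~$F$:
here $U$ preserves equivalences, so $F$ preserves colocal objects.
\end{proof}

\begin{example}\label{counter}
The based localization $L_f$ need not lift. Let $P$ be the commutative operad,
$f\colon S^1\to *$, and $X$ the simplicial abelian group
$K(\mathbb Z,1)\times\mathbb Z/2$. By Lemma~\ref{basepoints}(iii),
$L_fX\simeq *\sqcup K(\mathbb Z,1)$. A lift would give a simplicial monoid of this
homotopy type whose monoid of components is isomorphic, through $l^T$, to the
group~$\mathbb Z/2$. This is impossible, since the components of such a monoid
are homotopy equivalent to one another.
\end{example}

\section{Algebras up to homotopy}\label{uptohomotopy}

Lemma~\ref{free} also yields the comparison made in \cite[\S\,10]{CRT} for
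reduced monads. We keep the retract argument used there, but the simplicial
structure of $T$ replaces hammock localization. Of the axioms for an algebra up
to homotopy, only the unit axiom is needed.

\begin{theorem}\label{homotopy}
Let $T$ be the reduced monad of a simplicial operad, and suppose that
$\eta\colon X\to TX$ has a left inverse $a$ in $\Ho(\sS)$.
\begin{itemize}
\item[{\rm (a)}] If $X$ is connected or $f$ is a map of connected spaces, then
$L_fX\simeq L_{Tf}X$.
\item[{\rm (b)}] For every connected space $A$, we have $C_AX\simeq C_{TA}X$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma~\ref{free} with $f=\id$, the functor $T$ preserves weak equivalences. So
we may assume that $X$ is a Kan complex and $a$ is an actual map. By
\eqref{degreewise}, $T$ and $\eta$ are simplicial. Given a Kan complex $Z$ and
$b\colon TZ\to Z$ with $b\eta\simeq\id$, the maps $\varphi\mapsto b\circ T\varphi$
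and $\psi\mapsto\psi\circ\eta$ in
\begin{equation}\label{retract}
\map_*(B,Z)\longrightarrow\map_*(TB,Z)\longrightarrow\map_*(B,Z)
\end{equation}
are natural in $B$, and their composite is homotopic to the identity.

For (a), suppose first that $X$ is connected. Let $l\colon X\to Z$ be a
$(Tf)_+$-localization with $Z$ a Kan complex. By Lemma~\ref{basepoints}, it
suffices to show that $l$ is an $f_+$-equivalence and that $Z$ is $f$-local. The
map $f$ is an $f_+$-equivalence, hence so is $Tf$ by Lemma~\ref{free}. Thus
$f_+$-local spaces are $(Tf)_+$-local, and $l$ is an $f_+$-equivalence. By
Lemma~\ref{free} again, $Tl$ is a $(Tf)_+$-equivalence, so $la\simeq b\circ Tl$
for some $b\colon TZ\to Z$. Then $b\eta l\simeq l$, whence $b\eta\simeq\id$. By
\eqref{retract}, $\map_*(f,Z)$ is a homotopy retract of the weak equivalence
$\map_*(Tf,Z)$, as required.

If instead $f$ is a map of connected spaces, then so is $Tf$, by
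Lemma~\ref{free} with $A=S^1$. The retract $X_0$ inherits the hypothesis on~$X$,
so Lemma~\ref{basepoints}(iii) reduces this case to the previous one.

For (b), let $c\colon Z\to X$ be a $TA$-cellularization with $Z$ a Kan complex.
By Lemma~\ref{free}, $TA$ is $A$-cellular, so $TA$ is connected and $Z$ is
$A$-cellular. By the same lemma $TZ$ is $TA$-cellular, so $a\circ Tc\simeq cb$ for
some $b\colon TZ\to Z$. Then $cb\eta\simeq c$, whence $b\eta\simeq\id$. Comparing
\eqref{retract} for $(Z,b)$ and $(X,a)$ shows that $\map_*(A,c)$ is a homotopy
retract of $\map_*(TA,c)$. Therefore $c$ is an $A$-cellularization.
\end{proof}

\begin{example}
The hypothesis in (a), which is absent from \cite[Corollary~10.3]{CRT}, cannot be
dropped. Take $P$, $f$ and $X$ as in Example~\ref{counter}, so that
$T=SP^\infty$, and let $g=f\vee S^0$. Then $L_gX\simeq L_fX$ has a
non-contractible component. However, $Tg$ is weakly equivalent to the projection
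$S^1\times\mathbb N\to\mathbb N$, so $L_{Tg}X\simeq S^0$.

Unbased localizations do not remove the need for a hypothesis. Let $K$ be acyclic
and non-contractible, and let $f\colon K\to *$. Make $X=K\sqcup\{0,1\}$ a
commutative monoid with unit $1$ and all other products equal to~$0$. By the
Dold--Thom theorem $Tf$ is a weak equivalence, so $X$ is $(Tf)_+$-local. It is not
$f_+$-local, since the inclusion of $K$ is not homotopic to a constant map.
\end{example}

\end{document}
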